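\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{proof}{{\noindent\bf Proof.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\con}{con}
\title{Locally pro-$p$ groups with an expansive automorphism have nilpotent open subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
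Gl\"ockner and Willis proved that a locally pro-$p$ group with a contractive automorphism is nilpotent. We extend their theorem to expansive automorphisms: every locally pro-$p$ group admitting one has a nilpotent open subgroup, with an explicit bound on the class. More generally, a totally disconnected, locally compact group with an expansive automorphism has a nilpotent open subgroup exactly when the two associated contraction groups are nilpotent.
\end{abstract}
{\bf Classification:} Primary 22D05; secondary 20E18, 20E36, 20F18, 22D45\\[2mm]
{\bf Key words:} contraction group; expansive automorphism; pro-$p$ group; nilpotent group; product of subgroups

\section{Introduction}

An automorphism $\alpha$ of a locally compact group $G$ is \emph{expansive} if $\bigcap_{n\in\Z}\alpha^n(U)=\{1\}$ for some identity neighbourhood $U$. It is \emph{contractive}, and $(G,\alpha)$ is a \emph{contraction group}, if the subgroup
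\[
\con(\alpha)=\{g\in G\mid \alpha^n(g)\to1\text{ as }n\to\infty\}
\]
is all of $G$. Contractive automorphisms are expansive, but an expansive automorphism may contract some directions and expand others. In totally disconnected groups, the expansive automorphisms are precisely the topologically Anosov ones~\cite{Peng}.

A connected locally compact group with an expansive automorphism is nilpotent~\cite{Shah}. The subject of this paper is the corresponding question for \emph{locally pro-$p$} groups, that is, groups with an open pro-$p$ subgroup. For contractive automorphisms it was answered by Gl\"ockner and Willis~\cite{GW2}: \emph{every locally pro-$p$ contraction group is nilpotent}. The $p$-adic analytic case is due to Wang~\cite{Wang}, and Beaumont~\cite{Bea} has since found a short proof of the fixed point theorem on which \cite{GW2} rests. For expansive automorphisms, the closest results known to us are those of Gl\"ockner and Raja~\cite{GR}, which need an analytic structure. They show that a Lie group over a local field with an expansive analytic automorphism has nilpotent Lie algebra, and that a linear $p$-adic Lie group with an expansive automorphism $\alpha$ has an $\alpha$-stable nilpotent open subgroup. We need no analyticity, linearity or solvability.

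Let $\alpha$ be an expansive automorphism of a totally disconnected, locally compact group. The subgroups $A=\con(\alpha)$ and $B=\con(\alpha^{-1})$ need not be closed, but they have canonical finer topologies for which $(A,\alpha)$ and $(B,\alpha^{-1})$ are locally compact contraction groups~\cite[Section~2]{GR}. The modules of $\alpha^{-1}$ on $A$ and of $\alpha$ on $B$ are positive integers. Let $\ell(\alpha)$ be the number of prime factors of their product, counted with multiplicity.

\begin{thmintro}\label{thm:A}
Let $\alpha$ be an expansive automorphism of a totally disconnected, locally compact group $G$. Suppose that $G$ is locally pro-$p$ or, more generally, that $\con(\alpha)$ and $\con(\alpha^{-1})$ are nilpotent. Then $G$ has an open subgroup which is nilpotent of class at most $\ell(\alpha)$.
\end{thmintro}

A contraction group with a nilpotent open subgroup is nilpotent, so the theorem of \cite{GW2} is the contractive case of Theorem~\ref{thm:A}. That case is used here, once, to know that $A$ and $B$ are nilpotent when $G$ is locally pro-$p$. The new problem is the interaction of $A$ with $B$. Near the identity, $G$ is a product of two nilpotent subgroups, neither of which need be normal. In contrast with \cite{GW2}, there is no solvable series to start from.

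The proof uses only the following local structure. A \emph{pair} $\cG=(A,B)$ consists of totally disconnected, locally compact contraction groups $(A,\alpha)$ and $(B,\alpha^{-1})$, with decreasing chains of compact open subgroups
\[
A_m=\alpha^m(A_0),\qquad B_n=\alpha^{-n}(B_0)\qquad(m,n\in\Z),
\]
and of profinite groups $V_{m,n}$, for $m+n\ge0$, such that:
\begin{description}
\item[(P1)] $A_m$ and $B_n$ are closed subgroups of $V_{m,n}$, with $V_{m,n}=B_nA_m$ and $A_m\cap B_n=1$;
\item[(P2)] if $m'\ge m$ and $n'\ge n$, then $V_{m',n'}=B_{n'}A_{m'}$ is a subgroup of $V_{m,n}$; and
\item[(P3)] $ba\mapsto\alpha(b)\alpha(a)$ is an isomorphism $V_{m,n}\to V_{m+1,n-1}$.
\end{description}
A subgroup $S$ of $A$ or $B$ is \emph{stable} if it is closed and $\alpha(S)=S$. Then $S_n$ denotes $S\cap A_n$ or $S\cap B_n$, respectively. A \emph{subpair} $(A',B')$ consists of stable subgroups $A'\le A$ and $B'\le B$ such that $B'_nA'_m$ is a subgroup of $V_{m,n}$ whenever $m+n$ is large. By (P2) and (P3), it suffices to check this for a single $(m,n)$. Theorem~\ref{thm:A} will be deduced from the following result.

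\begin{thmintro}\label{thm:B}
Let $(A,B)$ be a pair with $A$ and $B$ nilpotent and non-trivial. Suppose that no proper subpair $(A',B')$ has both $A'\ne1$ and $B'\ne1$. Then $A_m$ is normal in $V_{m,n}$ whenever $m+n$ is large.
\end{thmintro}

Remarks~\ref{rem:virtual} and~\ref{rem:simple} apply Theorem~\ref{thm:A} to virtual automorphisms of pro-$p$ groups and to simple groups. Remarks~\ref{rem:sharp} and~\ref{rem:virtual} also discuss its sharpness.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. A \emph{character} is a continuous homomorphism to the additive group $\T=\mathbb R/\Z$. Characters of the groups considered here have open kernels.

\section{Reduction of Theorem~\ref{thm:A} to Theorem~\ref{thm:B}}

Let $\cG=(A,B)$ be a pair, and write $\sigma$ for the contractive automorphism $\alpha^{-1}$ of $B$. The groups $B_n=\sigma^n(B_0)$ exhaust $B$ and form a basis of identity neighbourhoods \cite[Lemma~1.4(iv)]{Sie}, and likewise for $A$. Exchanging $A$ with $B$ and $\alpha$ with $\alpha^{-1}$ gives another pair, the \emph{mirror} of $\cG$. Replacing $A_0$ by $A_k$ with $k\ge0$ also gives a pair; we call this \emph{shrinking}.

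\subsubsection*{Stable subgroups}

The next lemma applies equally to $A$. Part~(b) is in \cite[Proposition~3.1(a)]{GW1}.

\begin{lemma}\label{lem:stable}
\begin{itemize}
\item[\rm(a)] If $S\subsetneq S'$ are stable subgroups of $B$, then $[S_0:S_1]<[S'_0:S'_1]$. In particular, every chain of stable subgroups is finite.
\item[\rm(b)] If $P\le B$ is compact and $\sigma(P)\sub P$, then $S=\bigcup_{i\ge0}\sigma^{-i}(P)$ is stable and $S_L\sub P$ for some $L\ge0$.
\item[\rm(c)] Let $S$ be stable and let $x_\nu\to1$ with $x_\nu\in B\setminus S$. After passing to a subsequence, there are $s_\nu\to1$ in $S$ and integers $i_\nu\to\infty$ such that $\alpha^{i_\nu}(s_\nu x_\nu)$ converges to an element of $B\setminus S$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The map $S_0/S_1\to S'_0/S'_1$ is injective. If it is onto, then $S'_0=S_0S'_n$ for all $n\ge0$, so $S'_0=S_0$ and $S'=S$.

(b) The sets $\sigma^{-i}(P\cap B_i)B_1\sub B_0$ increase with $i$, and so are constant for $i\ge L$, say. Let $i\ge L$ and $x\in S\cap B_i$. Since $\sigma^k(x)\in P\cap B_{i+k}$ for some $k\ge0$, we get $x\in(P\cap B_i)(S\cap B_{i+1})$. Iteration gives $S\cap B_L\sub P$. Thus $S$ is locally closed, and hence closed.

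(c) Choose $i_\nu$ maximal such that $s_\nu x_\nu\in B_{i_\nu}$ for some $s_\nu\in S$. Then $i_\nu\to\infty$ and $s_\nu\to1$. By maximality, $\alpha^{i_\nu}(s_\nu x_\nu)$ lies in the compact set $B_0\setminus S_0B_1$, which misses $S$.
\end{proof}

We shall also use that an element $x$ of a compact group has $x^{-1}$ in the closure of its positive powers. So if translation or conjugation by $x$ maps a closed set into itself, then it maps it onto itself.

\subsubsection*{The action of $A$ on $B$}

The group $V_{m,n}$ acts on $B_n\cong V_{m,n}/A_m$, with $B_n$ acting by left translation. Denote this action by a dot. For $a\in A_m$ and $x\in B_n$, define $a|_x\in A_m$ and $\delta(a,x)\in B_n$ by
\[
ax=(a\cdot x)\,a|_x,\qquad a\cdot x=x\,\delta(a,x).
\]
Put $\Omega_k=\bigcup_{m+n\ge k}A_m\times B_n$. By (P2) and (P3), these three maps are well defined on $\Omega_0$ and commute with $\alpha$. For fixed $x\in B_n$, the map $a\mapsto a|_x$ permutes $A_m$. The usual identities for a product of two subgroups hold: for $a,a'\in A_m$ and $x,y\in B_n$,
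\begin{gather}
a\cdot(xy)=(a\cdot x)(a|_x\cdot y),\qquad
\delta(a,xy)=\delta(a,x)^y\,\delta(a|_x,y),\label{eq:product}\\
(a'a)|_x=a'|_{a\cdot x}\;a|_x.\label{eq:section}
\end{gather}
In particular, $a\cdot(xB_J)=(a\cdot x)B_J$ for $J\ge n$. If $z,u\in A_m$ commute as maps of $B_n$, then applying \eqref{eq:product} to $z\cdot(x\,\delta(u,x))$ gives
\begin{equation}\label{eq:commute}
\delta(u,z\cdot x)=z|_x\cdot\delta(u,x).
\end{equation}

\begin{lemma}\label{lem:gain}
For every $s\ge0$ there is $t\ge0$ such that $\delta(A_m,B_n)\sub B_{n+s}$ whenever $m+n\ge t$. Hence $a_\nu\cdot x_\nu\to x$ if $a_\nu\to1$ in $A$ and $x_\nu\to x$ in $B$.
\end{lemma}
\begin{proof}
Applying a power of $\alpha$, assume that $n=0$. The kernel of the action of $V_{0,0}$ on the finite set $V_{0,0}/V_{0,s}\cong B_0/B_s$ is open, and so contains some $A_t$.
\end{proof}

\subsubsection*{Normalizers}

Call $\cG$ \emph{nilpotent} (of class at most $c$) if $V_{m,n}$ is so for large $m+n$. The \emph{size} of $\cG$ is $|\cG|=[A_0:A_1][B_0:B_1]$. Subpairs are ordered by componentwise inclusion and are closed under finite intersections. After shrinking, a subpair $\cH=(A',B')$ is itself a pair, with groups $H_{m,n}=B'_nA'_m$. If it is proper, then $|\cH|<|\cG|$ by Lemma~\ref{lem:stable}(a).

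A subpair $(A'',B'')$ \emph{normalizes} $\cH$ if $B''_nA''_m$ normalizes $H_{m,n}$ for large $m+n$, and $\cH$ is \emph{normal} if $\cG$ normalizes it. In the latter case $A'$ and $B'$ are normal in $A$ and $B$. After shrinking, the groups $V_{m,n}/H_{m,n}$ then make $\cG/\cH=(A/A',B/B')$ a pair, and $|\cG|=|\cH|\,|\cG/\cH|$. Preimages of normal subpairs of $\cG/\cH$ are normal subpairs of $\cG$.

\begin{proposition}\label{prop:normalizer}
For each subpair $\cH=(A',B')$ there is a subpair $N(\cH)=(A'',B'')$ which normalizes $\cH$ and has the following property. For every large $k$, each element of $V_{k,k}$ which normalizes $H_{k,k}$ and is close enough to~$1$ lies in $B''_kA''_k$. In particular, $N(\cH)$ contains every subpair which normalizes~$\cH$.
\end{proposition}
\begin{proof}
Let $S$ be the normalizer of $B'$ in $B$ and $T$ that of $A'$ in $A$. Both are stable. For large $m$, put
\[
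P^{(m)}=\{b\in S_0\mid b\text{ normalizes }H_{m,0}\}.
\]
These compact groups increase with $m$, because $H_{m+1,0}=H_{m,0}\cap V_{m+1,0}$. If $b\in P^{(m)}$, then $\sigma(b)$ normalizes $H_{m-1,1}$, hence $H_{m,1}$, and hence $H_{m,0}=B'_0H_{m,1}$. So $\sigma(P^{(m)})\sub P^{(m)}$. By Lemma~\ref{lem:stable}(a),(b), the group $B''=\bigcup_{m,i}\sigma^{-i}(P^{(m)})$ is stable, and $B''_L\sub P^{(m_0)}$ for some $L$ and $m_0$. Then $B''_L$ normalizes $H_{m,L}$ for $m\ge m_0$. Applying powers of $\alpha$, we see that $B''_n$ normalizes $H_{m,n}$ for large $m+n$, and that every element of $S_k$ which normalizes $H_{k,k}$ lies in $B''$. Define $A''\le T$ by the mirror construction.

Fix a large $k$ and put $H=H_{k,k}$. We claim that $x\in S$ whenever $g=xy$, with $x\in B_k$ and $y\in A_k$, normalizes $H$ and is close enough to $1$. Otherwise there are such elements $g_\nu=x_\nu y_\nu\to1$ with $x_\nu\notin S$. For $b\in B'_k$, applying $g_\nu^{-1}bg_\nu\in H$ to the point $1\in B_k$ shows that
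\[
y_\nu^{-1}\cdot(x_\nu^{-1}bx_\nu)\in B'.
\]
This remains true if $x_\nu$ is multiplied on the left by an element of $S_k$. Choose $s_\nu$ and $i_\nu$ as in Lemma~\ref{lem:stable}(c), so that $\tilde x_\nu=\alpha^{i_\nu}(s_\nu x_\nu)\to\tilde x\notin S$. For each $b\in B'$ and all large $\nu$ we have
\[
\alpha^{i_\nu}(y_\nu^{-1})\cdot(\tilde x_\nu^{-1}b\,\tilde x_\nu)\in B'.
\]
Lemma~\ref{lem:gain} gives $\tilde x^{-1}B'\tilde x\sub B'$, so $\tilde x\in S$. This contradiction proves the claim.

The mirror argument, applied to $g^{-1}=y^{-1}x^{-1}$, shows that also $y\in T$ when $g$ is close to $1$. Then $xA'_kx^{-1}=gA'_kg^{-1}\sub H$ and $xB'_kx^{-1}=B'_k$. So $x$ normalizes $H$, and then so does $y$. Hence $x\in B''$ and $y\in A''$.

Finally, for large $l$ this applies to each $g\in A''_lB''_l$. Thus $A''_lB''_l\sub B''_lA''_l$, and $(A'',B'')$ is a subpair.
\end{proof}

\begin{proposition}\label{prop:nilpotent}
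Let $\cG$ be a nilpotent pair.
\begin{itemize}
\item[\rm(a)] If $\cH$ is a proper subpair, then $N(\cH)\ne\cH$.
\item[\rm(b)] The class of $\cG$ is at most the number of prime factors of $|\cG|$, counted with multiplicity.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Suppose that $N(\cH)=\cH$, take $k$ large and put $H=H_{k,k}$. There is an open normal subgroup $U$ of $V_{k,k}$ whose intersection with the normalizer of $H$ lies in $H$. Then $H$ is self-normalizing in the nilpotent group $UH$. So $H=UH$ is open, and $\cH=\cG$.

(b) Assume $\cG\ne1$, and let $\Delta$ be the diagonal subpair of $\cG\times\cG$. For large $k$, every open normal subgroup of the infinite nilpotent group $V_{k,k}$ contains a central element $g\ne1$, and $(g,1)$ normalizes the diagonal of $V_{k,k}\times V_{k,k}$. Hence $N(\Delta)\cap(\cG\times1)=\cH\times1$ for a subpair $\cH\ne1$. Since $\cH\times1$ normalizes $\Delta$, the group $H_{m,n}$ is central in $V_{m,n}$ for large $m+n$. Now apply induction to $\cG/\cH$.
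\end{proof}

\subsubsection*{A minimal counterexample}

Let $G$ and $\alpha$ be as in Theorem~\ref{thm:A}. By \cite[Lemmas~1.1 and~2.3]{GR}, $G$ has a compact open subgroup $V$ such that
\[
A_0=\bigcap_{i\ge0}\alpha^{-i}(V)\quad\text{and}\quad B_0=\bigcap_{i\ge0}\alpha^{i}(V)
\]
satisfy $V=B_0A_0$ and $A_0\cap B_0=1$, and these are compact open subgroups of $A=\con(\alpha)$ and $B=\con(\alpha^{-1})$ in the finer topologies. For $m\ge0$ we have $\bigcap_{i=0}^m\alpha^i(V)=B_0A_m$, because the left side contains $B_0$ and meets $A_0$ in $A_m$. Hence the groups
\[
V_{m,n}=\bigcap_{i=-n}^m\alpha^i(V)=B_nA_m\qquad(m+n\ge0)
\]
are open in $G$ and make $(A,B)$ a pair. Its size has $\ell(\alpha)$ prime factors. If $G$ is locally pro-$p$, then so are $A$ and $B$, and they are nilpotent by \cite{GW2}. In view of Proposition~\ref{prop:nilpotent}(b), it suffices to show that \emph{every pair $(A,B)$ with $A$ and $B$ nilpotent is nilpotent}.

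Let $\cG=(A,B)$ be a counterexample of least size. Then $A,B\ne1$, and all proper subpairs and proper quotients of $\cG$ are nilpotent. If each of $(A,1)$ and $(1,B)$ were contained in a proper normal subpair, then $\cG$ would be nilpotent by Fitting's theorem. Passing to the mirror if necessary, we may assume that
\begin{equation}\label{eq:nonormal}
\text{no proper normal subpair of $\cG$ contains $(A,1)$.}
\end{equation}
Then every normal subpair $\cD\ne1$ contains $(1,B)$. For otherwise the image of $(A,1)$ in $\cG/\cD$ lies in a maximal proper subpair. This is normal by Proposition~\ref{prop:nilpotent}(a), and its preimage contradicts \eqref{eq:nonormal}.

We now follow the classical maximal intersection argument for minimal non-nilpotent finite groups. Let $\cM$ be a maximal proper subpair containing $(A,1)$. Suppose that there is a proper subpair $\cH\not\le\cM$ with $\cD=\cH\cap\cM\ne1$, and choose it with $|\cD|$ maximal. Then $\cD$ is proper in both $\cH$ and $\cM$, which are nilpotent. So $N(\cD)\cap\cH$ and $N(\cD)\cap\cM$ are both larger than $\cD$. Since $\cD$ does not contain $(1,B)$, the subpair $N(\cD)$ is proper. The choice of $\cH$ forces $N(\cD)\le\cM$, whence $N(\cD)\cap\cH=\cD$, a contradiction.

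Thus every proper subpair which meets $\cM$ non-trivially lies in $\cM$. Applied to $(1,B)$, this shows that $\cM=(A,1)$. Consequently $\cG$ satisfies the hypotheses of Theorem~\ref{thm:B}, whose conclusion contradicts \eqref{eq:nonormal}. So Theorem~\ref{thm:B} implies Theorem~\ref{thm:A}.

\section{Saturated sets and characters}

From now until the end of the proof, $(A,B)$ satisfies the hypotheses of Theorem~\ref{thm:B}. In this section the absence of subpairs is turned into a transitivity property of the action on $B$, which is then applied to functions on $B$.

\subsubsection*{Saturated sets}

Let $Z\le A$ and $Y\le B$ be stable subgroups and let $k\ge0$. A set $F\sub B_j$ is \emph{$(Z,Y,k)$-saturated in $B_j$} if
\[
Y_jF\sub F\qquad\text{and}\qquad Z_{k-i}\cdot(F\cap B_i)\sub F\quad\text{for all }i\ge j.
\]
Then $F\cap B_i$ is saturated in $B_i$ for $i\ge j$, and $\sigma^i(F)$ is saturated in $B_{j+i}$ for $i\in\Z$.

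\begin{proposition}\label{prop:saturated}
If $Z\ne1$ and $Y\ne1$, then there is $L=L(Z,Y,k)\ge0$ such that, for all $j$, every identity neighbourhood which is $(Z,Y,k)$-saturated in $B_j$ contains $B_{j+L}$.
\end{proposition}
\begin{proof}
For $j\le0$, let $E_j$ be the smallest saturated subset of $B_j$ containing $B_1$. The union of the cosets $xB_1$ contained in $E_j$ is again saturated, and so equals $E_j$. Also $E_j\sub E_{j-1}$. Hence $E=\bigcup_jE_j$ is closed, and every member $F$ of the family $\cE=\{\alpha^i(E)\mid i\in\Z\}$ satisfies $YF=F$ and $Z_{k-i}\cdot(F\cap B_i)=F\cap B_i$ for all $i$. We show that $E=B$.

The group $B'=\{b\in B\mid bF=F\text{ for all }F\in\cE\}$ is stable and contains $Y$. For $n\ge0$, put
\[
P^{(n)}=\{a\in A_0\mid a\cdot(F\cap B_n)=F\cap B_n\text{ for all }F\in\cE\}.
\]
These compact groups increase with $n$ and satisfy $\alpha(P^{(n)})\sub P^{(n)}$, and $Z_0\sub P^{(k)}$. By Lemma~\ref{lem:stable}(a),(b), $A'=\bigcup_{n,i}\alpha^{-i}(P^{(n)})$ is a stable subgroup containing $Z$, and some $P^{(n)}$ is open in it. Applying $\alpha^n$, we find $m\ge0$ such that $A'_m$, as well as $B'_0$, lies in
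\[
\Sigma=\{g\in V_{m,0}\mid g\cdot(F\cap B_0)=F\cap B_0\text{ for all }F\in\cE\}.
\]
Suppose that $x_\nu y_\nu\to1$ in $\Sigma$, with $x_\nu\in B_0\setminus B'$ and $y_\nu\in A_m$. By Lemma~\ref{lem:stable}(c) we may assume that $\tilde x_\nu=\alpha^{i_\nu}(s_\nu x_\nu)\to\tilde x\notin B'$, with $s_\nu\in B'_0$ and $i_\nu\to\infty$. The element $\tilde x_\nu\alpha^{i_\nu}(y_\nu)$ preserves $F\cap B_{-i_\nu}$ for all $F\in\cE$. Lemma~\ref{lem:gain} gives $\tilde xF\sub F$ for all $F\in\cE$, so $\tilde x\in B'$, a contradiction.

Thus each $xy\in\Sigma$ close to $1$ has $x\in B'$, and then $y\in P^{(0)}\sub A'$. It follows that $A'_lB'_l\sub B'_lA'_l$ for large $l$. So $(A',B')$ is a subpair with $A',B'\ne1$. Therefore $B'=B$ and $E=B$.

Since $B_0/B_1$ is finite, $B_0\sub E_{-L}$ for some $L\ge0$. Let $F$ be saturated in $B_j$. If $B_{i+1}\sub F$ and $i\ge j+L$, then $F\supseteq\sigma^i(E_{-L})\supseteq B_i$. Downward induction on $i$ finishes the proof.
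\end{proof}

\subsubsection*{Characters}

For characters $\lambda$ of $B$ and $\mu$ of $A$, define functions on $\Omega_0$ by
\[
\Phi_\lambda(a,x)=\lambda(a\cdot x)-\lambda(x),\qquad
\Psi_\mu(a,x)=\mu(a|_x)-\mu(a).
\]
By \eqref{eq:product}, and because the dot is an action,
\begin{equation}\label{eq:cocycle}
\begin{aligned}
\Phi_\lambda(a,xy)&=\Phi_\lambda(a,x)+\Phi_\lambda(a|_x,y),\\
\Phi_\lambda(a'a,x)&=\Phi_\lambda(a',a\cdot x)+\Phi_\lambda(a,x).
\end{aligned}
\end{equation}
A \emph{shift} of a character is its composite with a power of $\alpha$.

\begin{lemma}\label{lem:noinvariant}
Suppose that $B$ is not abelian, and let $k\ge0$.
\begin{itemize}
\item[\rm(a)] If $\Phi_\lambda$ vanishes on $\Omega_k\cap(Z(A)\times B)$, then $\lambda=0$.
\item[\rm(b)] If $\Psi_\mu$ vanishes on $\Omega_k$, then $\mu=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For every $j$, the set $\ker\lambda\cap B_j$ is $(Z(A),\overline{[B,B]},k)$-saturated in $B_j$. So it contains $B_{j+L}$, with $L$ independent of $j$.

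(b) Suppose that $\mu\ne0$, and let $A'$ be the intersection of the kernels of its shifts. Then $a|_x\in aA'$ on $\Omega_k$. So $(A',B)$ is a proper subpair, and $A'=1$. Hence $a\cdot x=axa^{-1}$ on $\Omega_k$, and $A_k$ preserves $P=\overline{[B_0,B_0]}$. By Lemma~\ref{lem:stable}(b), $B'=\bigcup_i\sigma^{-i}(P)$ is stable and $B'_l=P\cap B_l$ for large $l$. So $(A,B')$ is a subpair. But $1\ne B'\ne B$, as $B$ is nilpotent and not abelian, a contradiction.
\end{proof}

The next lemma produces a character of $A$ from one of $B$, and conversely.

\begin{lemma}\label{lem:transfer}
\begin{itemize}
\item[\rm(a)] Suppose that $\Phi_\lambda$ vanishes on no $\Omega_k$. Then there are a character $\mu\ne0$ of $A$ and, for $n$ in an infinite set of positive integers, shifts $\lambda_n$ of $\lambda$ and elements $b_n\in B_n$, such that for each $i\ge1$ and all large $n$ in this set,
\[
\Phi_{\lambda_n}(A_{-i},B_{n+i})=0\qquad\text{and}\qquad
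\mu(a)=\Phi_{\lambda_n}(a,b_n)\quad(a\in A_{-i}).
\]
\item[\rm(b)] Suppose that $\Psi_\mu$ vanishes on no $\Omega_k$. Then there are a character $\lambda'\ne0$ of $B$ and, for $n$ in an infinite set of positive integers, shifts $\mu_n$ of $\mu$ and elements $a_n\in A_n$, such that for each $i\ge1$ and all large $n$ in this set,
\[
\lambda'(x)=\Psi_{\mu_n}(a_n,x)\quad(x\in B_{-i}).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\Xi$ be the set of all $(m,l)$ with $m+l\ge0$ and $\Phi_\lambda(A_m,B_l)\ne0$. On $\Xi$, the sum $m+l$ is unbounded, while $l$ is bounded above because $\ker\lambda$ is open. For fixed $l$, the index $m$ is bounded above by Lemma~\ref{lem:gain}. Given $N$, choose $(m,l)\in\Xi$ with $m+l\ge N$, first maximizing $l$ and then $m$. Put $n=m+l$ and $\lambda_n=\lambda\circ\alpha^m$. Then
\[
\Phi_{\lambda_n}(A_0,B_n)\ne0,\quad \Phi_{\lambda_n}(A_1,B_n)=0,\quad
\Phi_{\lambda_n}(A_{-i},B_{n+i})=0\ \ (i\ge1).
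\]
Choose $b_n\in B_n$ such that $\Phi_{\lambda_n}(\,\cdot\,,b_n)$ is non-zero on $A_0$.

Fix $i\ge1$. For large $n$, Lemma~\ref{lem:gain} gives $A_{-i}\cdot b_n\sub b_nB_{n+i}$. The first identity in \eqref{eq:cocycle} then gives $\Phi_{\lambda_n}(a',a\cdot b_n)=\Phi_{\lambda_n}(a',b_n)$ for $a,a'\in A_{-i}$. By the second, $\Phi_{\lambda_n}(\,\cdot\,,b_n)$ is a character of $A_{-i}$. Only finitely many characters of $A_{-i}$ vanish on $A_1$, so a diagonal argument yields $\mu$.

(b) In the mirror pair, $x$ acts by $a\mapsto(a^{-1}|_{x^{-1}})^{-1}$, so the analogue of $\Phi$ for $\mu$ is $(x,a)\mapsto-\Psi_\mu(a^{-1},x^{-1})$. Apply (a) to the mirror, and invert the elements of $A_n$ which it provides.
\end{proof}

\subsubsection*{Split functions}

Abbreviate $L(k)=L(Z(A),Z(B),k)$. A function $f\colon B_j\to\T$ is \emph{$k$-invariant} if
\[
f(z\cdot x)=f(x)\quad\text{for all }i\ge j,\ x\in B_i\text{ and }z\in Z(A)_{k-i}.
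\]
A function $g\colon B_j\to\T$ has \emph{degree at most $c$} if it is killed by every product of $c+1$ of the operators $D_b$, $b\in B_j$, where $D_bg(x)=g(xb)-g(x)$. This says that the linear extension of $g$ to $\Z[B_j]$ vanishes on the $(c+1)$st power of the augmentation ideal. So the left differences $g(bx)-g(x)$ may be used instead.

A \emph{$(k,c)$-splitting} of $h\colon B_j\to\T$ is a decomposition $h=f+g$ into locally constant functions, where $f$ is $k$-invariant, and $g$ has degree at most $c$ and is constant on the cosets of $Z(B)_j$. The $(k,c)$-split functions form a group containing the constants. Splittings persist under restriction to $B_{j'}$ for $j'\ge j$, under transport by $\alpha$, and when $k$ is increased.

\begin{lemma}\label{lem:split}
Let $h=f+g$ be a $(k,c)$-splitting on $B_j$, and put $L=L(k)$. Suppose that $J\ge j$ and that $h$ is constant on every coset $xB_J\sub B_j$. Then $f$ is constant on $xB_{J+L}$ for every $x\in B_{j+L}$.
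\end{lemma}
\begin{proof}
We have
\[
\{x\in B_J\mid f(x)=f(1)\}=\{x\in B_J\mid g(x)=g(1)\}.
\]
The two descriptions together show that this set is $(Z(A),Z(B),k)$-saturated in $B_J$. By Proposition~\ref{prop:saturated}, $f$ is constant on $B_{J+L}$.

Now consider the set of $x\in B_j$ such that $f$, or equivalently $g$, is constant on $xB_{J+L}$. It contains $B_{J+L}$ and is invariant under $Z(B)_j$. For $j\le i\le J+L$, the group $Z(A)_{k-i}$ permutes the cosets $xB_{J+L}\sub B_i$ and preserves $f$ on $B_i$. So this set is saturated in $B_j$, and therefore contains $B_{j+L}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

It suffices to show that $\delta=1$ on some $\Omega_k$, since then $x^{-1}ax=a|_x\in A_m$ for $a\in A_m$, $x\in B_n$ and $m+n\ge k$. There are three steps. The first proves this when $B$ is abelian. The second constructs, when $B$ is not abelian, a character of $B$ whose translates under $A$ split. The third shows that the degree in such splittings can always be lowered, so that the non-abelian case does not occur.

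\subsubsection*{The abelian case}

As in the `below the diagonal' step of \cite{GW2}, we commute a fixed element past a very small one and compare sizes. Here the action is neither linear nor everywhere defined, and the comparison yields an impossible growth condition.

Let $B$ be abelian, and suppose that $\delta$ is non-trivial on every $\Omega_k$. Let $Z$ be the first term of the upper central series of $A$ such that $\delta$ is non-trivial on $\Omega_k\cap(Z\times B)$ for every $k$. After shrinking, the preceding term acts trivially wherever its action is defined. Hence $Z_{-j}$ and $A_{-j}$ commute as groups of maps of $B_j$.

Let $P$ be the closed subgroup generated by the sets $\delta(Z_{-j},B_j)$, $j\ge0$. Then $1\ne P\le B_0$ and $\sigma(P)\sub P$. So $Y=\bigcup_i\sigma^{-i}(P)$ is a non-trivial stable subgroup, and $Y_{L_0}\sub P$ for some $L_0\ge1$.

For $n\ge0$, let $r(n)\ge0$ be the largest integer with $\delta(A_n,B_0)\sub B_{r(n)}$. The function $r$ is non-decreasing and tends to infinity, and
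\[
\delta(A_m,B_j)\sub B_{j+r(m+j)}\qquad(m+j\ge0).
\]
Fix $n$ and put $Q=r(n)+r(r(n))$. Let $j\ge0$, $x\in B_j$, $z\in Z_{-j}$ and $u\in A_n$. Since $z\cdot x=x\,\delta(z,x)$ and $B$ is abelian, \eqref{eq:product} and \eqref{eq:commute} give
\[
\delta\bigl(u|_x,\delta(z,x)\bigr)=\delta\bigl(z|_x,\delta(u,x)\bigr)
\in\delta(A_{-j},B_{j+r(n)})\sub B_Q.
\]
As $u$ runs through $A_n$, so does $u|_x$. Thus $\delta(z,x)$ belongs to
\[
F=\{y\in B_0\mid\delta(A_n,y)\sub B_Q\}.
\]
This set is closed, contains $B_Q$, and is closed under multiplication by \eqref{eq:product}. So it is an open subgroup containing $P$. It follows that $F\cap B_{L_0}$ is $(Z,Y,0)$-saturated in $B_{L_0}$. By Proposition~\ref{prop:saturated}, $B_L\sub F$ for some $L\ge1$ independent of $n$. In other words,
\begin{equation}\label{eq:blowup}
L+r(n+L)\ge r(n)+r(r(n))\qquad\text{for all }n\ge0.
\end{equation}
For large $n$ we have $r(r(n))\ge3L$, so $r(n+L)\ge r(n)+2L$. Hence $r(n)\ge n+L$ for all large $n$. But then $r(r(n))\ge r(n+L)$, and \eqref{eq:blowup} gives $r(n)\le L$. This contradiction proves Theorem~\ref{thm:B} for abelian $B$.

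\subsubsection*{Commutator characters}

Assume from now on that $B$ has nilpotency class $d\ge2$. Say that a character $\lambda$ of $B$ has \emph{type $c$} if there is $k\ge0$ such that
\[
x\mapsto\lambda(a\cdot x)\text{ is $(k,c)$-split on $B_j$, for all $j\in\Z$ and $a\in A_{k-j}$.}
\]
A character $\mu$ of $A$ has \emph{type $c$} if the same holds for the functions $x\mapsto\mu(a|_x)$. In either case all shifts have type $c$ too, with the same $k$.

If $w$ lies in the second centre $Z_2(B)$, then $x\mapsto[w,x]$ is a continuous homomorphism $B\to Z(B)$. A character of type $d$ will be built from such maps.

\begin{lemma}\label{lem:commutator}
Let $w\in Z_2(B)\cap B_q$ satisfy $[w,B_j]\sub B_q$. Let $K$ be an open normal subgroup of $B_q$, and let $\Lambda$ be a character of $C=Z(B)_qK$ which vanishes on $K$. Suppose that $k\ge0$, that $j\le i_0\le q+k$, and that
\begin{equation}\label{eq:small}
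\delta(A_{k-i_0},B_q)\sub K\qquad\text{and}\qquad\delta(A_{k-j},B_{i_0})\sub K.
\end{equation}
Then $x\mapsto\Lambda([w,a\cdot x])$ is $(k,d)$-split on $B_{j+L(k)}$ for every $a\in A_{k-j}$.
\end{lemma}
\begin{proof}
Write $a^{-1}wa=vu$ in $V_{k-j,q}$, with $v\in B_q$ and $u\in A_{k-j}$. Apply both sides to $x\in B_j$. By \eqref{eq:product} and the first inclusion in \eqref{eq:small}, the left side gives
\[
a^{-1}\cdot\bigl((a\cdot x)\,w[w,a\cdot x]\bigr)\in x\,w[w,a\cdot x]K.
\]
The right side gives $x\,v[v,x]\,\delta(u,x)$. Taking $x=1$ shows that $v\in wK$, and hence
\begin{equation}\label{eq:twoterms}
[v,x]\,\delta(u,x)\in[w,a\cdot x]K\sub C\qquad(x\in B_j).
\end{equation}
We may therefore define
\[
F=\{x\in B_j\mid[v,x]\in C\}=\{x\in B_j\mid\delta(u,x)\in C\}.
\]
This set is invariant under $Z(B)_j$ by the first description, and contains $B_{i_0}$ by the second. For $i\ge j$, $x\in F\cap B_i$ and $z\in Z(A)_{k-i}$ we have
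\begin{equation}\label{eq:invariant}
\delta(u,z\cdot x)\in\delta(u,x)K.
\end{equation}
Indeed, for $i\le i_0$ this follows from \eqref{eq:commute} and the first inclusion in \eqref{eq:small}. For $i\ge i_0$, both values of $\delta$ lie in $K$ by the second inclusion. So $F$ is $(Z(A),Z(B),k)$-saturated in $B_j$, and contains $B_{j+L(k)}$.

On $B_{j+L(k)}$, put $f(x)=\Lambda(\delta(u,x))$ and $g(x)=\Lambda([v,x])$. By \eqref{eq:twoterms}, their sum is the given function. By \eqref{eq:invariant}, $f$ is $k$-invariant, and $g$ is clearly constant on the cosets of the centre. Since $[v,bx]=[v,x][v,b]^x$, the elements $[v,x]$ with $x\in B_{j+L(k)}$ generate a subgroup of $C$ which is normalized by $B_{j+L(k)}$. The same identity shows that the successive left differences of $g$ are
\[
x\mapsto\Lambda([v,b_1]^x),\qquad x\mapsto\Lambda([[v,b_1],b_2]^x),\qquad\dots
\]
The $d$th of these is zero, so $g$ has degree at most $d$.
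\end{proof}

\begin{proposition}\label{prop:exists}
There is a non-zero character of $B$ of type $d$.
\end{proposition}
\begin{proof}
Choose $w\in Z_2(B)\setminus Z(B)$.

Suppose first that $[w,B]$ is relatively compact. Choose $q$ such that $B_q$ contains $w$ and $[w,B]$. Choose $K$ and $\Lambda$ as in Lemma~\ref{lem:commutator} such that $\lambda=\Lambda([w,\,\cdot\,])$ is non-zero, and $i_0$ such that $B_{i_0}\sub K$. By Lemma~\ref{lem:gain}, there is a single $k$ for which Lemma~\ref{lem:commutator} applies to all $j\le i_0$. For $j>i_0$, the character $\lambda$ vanishes on $B_j$. So $\lambda$ has type $d$, with constant $k+L(k)$.

Now suppose that $[w,B]$ is not relatively compact. Let $\phi(i)$ be the supremum of the integers $n$ with $[w,B_i]\sub B_n$. Then $\phi$ is non-decreasing, and $\phi(i)\to\pm\infty$ as $i\to\pm\infty$. Moreover $\phi(i)-i\to\infty$ as $i\to-\infty$, because $\sigma^{-i}[w,B_i]=[\sigma^{-i}(w),B_0]$ and $\sigma^{-i}(w)\to1$.

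Fix $l\ge1$. By the last observation, there are arbitrarily negative $i$ with $\phi(i)-\phi(i-l)\le l$. Replacing $i$ by the largest integer at which $\phi$ takes the same value, we may also assume that $\phi(i+1)>\phi(i)$. Put
\[
w'=\sigma^{-i}(w),\qquad q=\phi(i-l)-i,\qquad Q=\phi(i)-i.
\]
Then $0\le Q-q\le l$ and
\[
[w',B_{-l}]\sub B_q,\qquad[w',B_0]\not\sub B_{Q+1},\qquad[w',B_1]\sub B_{Q+1}.
\]
Taking $i$ sufficiently negative ensures that $w'\in B_q$ and that $q$ is as large as we please.

Let $K$ be the normal core of $B_{Q+1}$ in $B_q$. It contains $Z(B)_{Q+1}$, and it contains $B_{q+s}$ for some $s$ depending only on $l$. Choose $\Lambda$ such that the character $\lambda^{(l)}=\Lambda([w',\,\cdot\,])$ of $B_{-l}$ is non-zero on $B_0$. It vanishes on $B_1$. Let $t$ correspond to $s$ in Lemma~\ref{lem:gain}, and put $i_0=q-t$. Then $\delta(A_{-i_0},B_q)\sub K$. If $q$ is large enough, then also $i_0\ge0$ and $\delta(A_0,B_{i_0})\sub B_{i_0+t+s}\sub K$. By Lemma~\ref{lem:commutator} with $k=0$, the function $x\mapsto\lambda^{(l)}(a\cdot x)$ is $(0,d)$-split on $B_{j+L(0)}$ whenever $-l\le j\le0$ and $a\in A_{-j}$.

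For each $j\le0$, only finitely many characters of $B_j$ vanish on $B_1$. So a subsequence of $(\lambda^{(l)})$ is eventually constant on every $B_j$. Its limit is a non-zero character of $B$ which vanishes on $B_1$ and has type $d$, with constant $L(0)$.
\end{proof}

\subsubsection*{Lowering the degree}

\begin{proposition}\label{prop:lower}
If $B$ has a non-zero character of type $c\ge1$, then $A$ has a non-zero character of type $c-1$.
\end{proposition}
\begin{proof}
Let $\lambda\ne0$ have type $c$, with constant $k$, and put $L=L(k)$. By Lemma~\ref{lem:noinvariant}(a), there are $\mu$, $\lambda_n$ and $b_n$ as in Lemma~\ref{lem:transfer}(a). Fix $j$ and $a\in A_{k-j}$. We show that
\[
h'(x)=\mu(a|_x)
\]
is $(k,c-1)$-split on $B_{j+L}$. Then $\mu$ has type $c-1$, with constant $k+L$.

Choose the following integers, none of which depends on $n$:
\begin{itemize}
\item $i\ge1$ with $A_{k-j}\sub A_{-i}$;
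\item $s$ such that $B_s$ lies in the normal core of $B_{i+L}$ in $B_0$;
\item $t\ge k$ such that $\delta(A_t,B_0)\sub B_{i+L}$; and
\item $J\ge j+L$ such that $h'$ is constant on every coset $xB_J\sub B_{j+L}$.
\end{itemize}
Put $J'=J+L(t+s)$. Take $n\ge J'+t$ such that the conclusion of Lemma~\ref{lem:transfer}(a) holds for $i$.

The function $h(x)=\lambda_n(a\cdot x)-\lambda_n(x)$ has a $(k,c)$-splitting $h=f+g$ on $B_j$. By \eqref{eq:cocycle}, $h$ is constant on the cosets $xB_{n+i}$, and $D_{b_n}h=h'$. Lemma~\ref{lem:split} shows that
\begin{equation}\label{eq:fconst}
f\text{ is constant on }xB_{n+i+L}\text{ for all }x\in B_{j+L}.
\end{equation}
On $B_{j+L}$ we have $h'=f'+g'$, where $f'=D_{b_n}f$ and $g'=D_{b_n}g$. The function $g'$ has degree at most $c-1$ and is constant on the cosets of the centre. It remains to show that $f'$ is $k$-invariant.

First we have
\begin{equation}\label{eq:partial}
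f'(z\cdot x)=f'(x)\quad\text{if }l\ge j+L,\ x\in B_l\text{ and }z\in Z(A)_{k-l}\cap A_{t-n}.
\end{equation}
Indeed, $z\in Z(A)_{k-\min(l,n)}$ and $z|_x\cdot b_n\in b_nB_{n+i+L}$. So the invariance of $f$, together with \eqref{eq:product} and \eqref{eq:fconst}, gives $f(z\cdot x)=f(x)$ and
\[
f(xb_n)=f(z\cdot(xb_n))=f\bigl((z\cdot x)(z|_x\cdot b_n)\bigr)=f((z\cdot x)b_n).
\]
Next, $f'$ is constant on $B_{n+s}$ by \eqref{eq:fconst}, because $x\in B_{n+s}$ implies $x\in B_{n+i+L}$ and $xb_n\in b_nB_{n+i+L}$. For $l\le n+s$, equation~\eqref{eq:partial} applies to all $z\in Z(A)_{t+s-l}$. Hence $f'$ is $(t+s)$-invariant.

We may now apply Lemma~\ref{lem:split} to the $(t+s,c-1)$-splitting $h'=f'+g'$. It shows that $f'$ is constant on $B_{J'}$. For $l\le J'$ we have $k-l\ge t-n$, so \eqref{eq:partial} applies to all $z\in Z(A)_{k-l}$. Thus $f'$ is $k$-invariant.
\end{proof}

\begin{proposition}\label{prop:back}
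If $A$ has a non-zero character of type $c$, then so does $B$.
\end{proposition}
\begin{proof}
Let $\mu\ne0$ have type $c$, with constant $k$. By Lemma~\ref{lem:noinvariant}(b), there are $\lambda'$, $\mu_n$ and $a_n$ as in Lemma~\ref{lem:transfer}(b). Fix $j$ and $a\in A_{k-j}$. For large $n$ we have $a_na\in A_{k-j}$ and, by \eqref{eq:section},
\[
\lambda'(a\cdot x)=\mu_n\bigl((a_na)|_x\bigr)-\mu_n(a|_x)-\mu_n(a_n)\qquad(x\in B_j).
\]
Each term on the right is $(k,c)$-split on $B_j$.
\end{proof}

By Propositions~\ref{prop:exists}, \ref{prop:lower} and~\ref{prop:back}, $B$ has a non-zero character $\lambda$ of type~$0$. Functions of degree $0$ are constant. Taking $a=1$ in the definition of type, we find $k$ such that $\lambda$ is $k$-invariant on every $B_j$. This contradicts Lemma~\ref{lem:noinvariant}(a). Hence $B$ is abelian, and Theorems~\ref{thm:B} and~\ref{thm:A} are proved.\hfill$\Box$

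\begin{remark}\label{rem:sharp}
The nilpotency hypothesis in Theorem~\ref{thm:A} is necessary. Indeed, every finite subset of $\con(\alpha)$ or $\con(\alpha^{-1})$ is moved into any given open subgroup by a power of $\alpha$. The bound on the class is within $1$ of the best possible. To see this, let $F$ be a group of order $p^n$ and class $n-1$, and let $G$ be the group of sequences in $F^\Z$ whose support is bounded below, with $F^{\{0,1,\dots\}}$ as a compact open subgroup. The right shift $\alpha$ is contractive and $\ell(\alpha)=n$, while every open subgroup of $G$ has class $n-1$.
\end{remark}

\begin{remark}\label{rem:virtual}
Let $V$ be a pro-$p$ group and $\theta\colon U\to U'$ a topological isomorphism between open subgroups of $V$. \emph{If no non-trivial closed subgroup $H\le U$ satisfies $\theta(H)=H$, then $V$ is virtually nilpotent.} For the HNN extension $G=\langle V,t\mid tut^{-1}=\theta(u),\ u\in U\rangle$ is a locally pro-$p$ group with $V$ open. The group $\bigcap_{n\in\Z}t^nVt^{-n}$ is a closed subgroup of $U$ which $\theta$ maps onto itself, so it is trivial. Thus conjugation by $t$ is an expansive automorphism $\alpha$, and Theorem~\ref{thm:A} applies.

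The same construction shows that the subgroup in Theorem~\ref{thm:A} cannot always be chosen $\alpha$-stable. Take $V=\Z_p^2$ and $\theta(x,py)=(px,y)$. An $\alpha$-stable open subgroup contains $\con(\alpha)$ and $\con(\alpha^{-1})$, and hence $V$ and $tVt^{-1}$. These generate an amalgam which maps onto the non-nilpotent group $\Z/p\Z*\Z/p\Z$.
\end{remark}

\begin{remark}\label{rem:simple}
Let $G$ be a non-discrete, compactly generated, topologically simple, totally disconnected, locally compact group. Its compact open subgroups have no non-trivial solvable normal subgroups~\cite{CRW}. By Theorem~\ref{thm:A}, \emph{if such a group is locally pro-$p$, then it has no expansive automorphism}. Equivalently, for every automorphism $\alpha$ of $G$, every identity neighbourhood contains a non-trivial compact $\alpha$-stable subgroup.
\end{remark}

\end{document}
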